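# A deletion–contraction proof that symmetric shortest path games have Nash equilibria

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boros, Franciosa, Gurvich and Vyalyi proved that every $n$-person shortest path game with positive lengths on a symmetric digraph has a Nash equilibrium in pure stationary strategies, and that the equilibrium play can be chosen to reach a terminal whenever one is reachable. We give a short proof by induction on the number of arcs. Take the cheapest first move of the starting player. Contract it if it leads to her own position, and delete it otherwise.

## 1. The theorem

A *shortest path game* is played by players $1,\dots,n$ on a finite digraph $G$. Loops and parallel arcs are allowed. Vertices without outgoing arcs are *terminals*. Every other vertex is *owned* by one player, and a player may own any number of vertices, including none. One nonterminal vertex $s$ is the *start*. Each player $k$ assigns a length $\ell_k(a)\ge 0$ to every arc $a$. The length $\ell_k(W)$ of a walk $W$ is the sum of the lengths of its arcs.

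A *route* is a directed path from $s$ to a terminal with no repeated vertex. A *profile* $\sigma$ (of pure stationary strategies) selects an outgoing arc $\sigma(u)$ at each nonterminal vertex $u$. Following the selected arcs from $s$ gives the *play* of $\sigma$. Either the play is a route $P$, and each player $k$ pays $\ell_k(P)$, or it is infinite, and everyone pays $+\infty$.

A profile is a *Nash equilibrium* (NE) if no player can lower her cost by changing the arcs selected at her own vertices. An NE is *terminal* if its play is a route.

The digraph is *symmetric* if for every arc $u\to w$ with $w$ nonterminal there is an arc $w\to u$. The following is the main theorem of [1].

**Theorem 1** ([1, Theorem 1]). *Every $n$-person shortest path game with positive lengths on a symmetric digraph has an NE. If a terminal is reachable from $s$, it has a terminal NE.*

### Previous work

The only earlier proof of Theorem 1 that I know of is the original one [1, Section 2]. It has five steps.

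1. Decompose each player's vertices into strongly connected components.
2. Consider the routes that cross the fewest components.
3. Improve such a route until it is "special", proving termination with a reverse lexicographic order on vectors of lengths.
4. Define the moves off this route, using the order of its components and the distances inside them.
5. Exclude a best deviation by following it through the components.

The other known results do not imply Theorem 1. Without symmetry, a three-person game with positive lengths may have no NE [6]. An NE does exist for positive lengths on any digraph if each player owns a single vertex [3], or if there are only two players [2]. The two-player equilibrium of [2] need not be terminal.

### What is new

The contribution of this note is a simpler proof of Theorem 1. It replaces all five steps above by one induction, in which the equilibrium is adjusted only at the two ends of a single arc. It uses no outside result.

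The induction works because arcs entering the start need not be reversible. We assume only the following condition.

> **(S)** For every arc $u\to w$ such that $w$ is neither a terminal nor $s$, there is an arc $w\to u$.

Unlike symmetry, (S) is preserved when an arc leaving $s$ is deleted.

**Theorem 2.** *Every shortest path game that satisfies* (S) *and has a route has a terminal NE.*

This implies Theorem 1. Symmetric digraphs satisfy (S), and if there is no route, then all costs are $+\infty$ and every profile is an NE.

Some ingredients have precedents. Sending a deviator back along a reversed arc is an idea of [1]. That paper also merges adjacent vertices with the same owner, in games where only the terminal reached matters. Induction by deleting moves and contracting forced moves is used in [4] for games with three terminals. Absorbing the nearest neighbour of the source is the basic step of Dijkstra's algorithm [5].

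## 2. Proof of Theorem 2

Call a walk *available to $k$ under $\sigma$* if, whenever it leaves a vertex $u$ not owned by $k$, it uses the arc $\sigma(u)$. The routes available to $k$ are exactly the finite plays that $k$ can produce while the others follow $\sigma$. So a profile whose play is a route $P$ is an NE if and only if

$$\ell_k(P)\le \ell_k(R)\quad\text{for every player $k$ and every route $R$ available to $k$.}\tag{1}$$

In an NE, this inequality also holds for every walk from $s$ to a terminal that is available to $k$. Indeed, removing cycles from such a walk leaves an available route that is no longer.

We use induction on the number of arcs. Call an arc an *opening* if it is the first arc of some route. Let $i$ be the owner of $s$, and let $e\colon s\to v$ be an opening of least $\ell_i$-length. Then

$$\ell_i(e)\le \ell_i(A)\quad\text{for every nonempty initial segment $A$ of a route.}\tag{2}$$

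If $v$ is a terminal, then any profile selecting $e$ is a terminal NE: player $i$ cannot improve by (2), and $e$ is the only route available to anyone else. This covers the base of the induction.

So let $v$ be nonterminal. Since $v\ne s$, condition (S) gives an arc $b\colon v\to s$. **No route uses $b$**, because no route returns to $s$.

If $e$ is the only opening, we give $s$ to the owner of $v$, and call that player $i$ from now on. All routes leave $s$ by $e$, so this does not affect criterion (1), and (2) holds for the new $i$. Hence we may assume that one of the following two cases applies.

### Case 1 (delete $e$): $i$ does not own $v$, and $e$ is not the only opening

The game on $G-e$ has the same terminals, has a route, and satisfies (S). By induction it has a terminal NE $\sigma$. Let $P$ be its play. We change $\sigma$ at one vertex to obtain a profile $\tau$ of $G$, and check (1).

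**(a) $P$ avoids $v$.** Put $\tau(v)=b$. The play is still $P$.

Let $R$ be a route available to $k$ under $\tau$. Since $R$ does not use $b$, it can visit $v$ only if $k$ owns $v$. Since $\tau(s)\neq e$, it can use $e$ only if $k$ owns $s$. No player owns both vertices, so $R$ does not use $e$. Thus $R$ is a route of $G-e$ available to $k$ under $\sigma$, and $\ell_k(P)\le\ell_k(R)$.

**(b) $P$ visits $v$.** Write $P=AB$, where $A$ ends at $v$, and put $\tau(s)=e$. The play becomes $eB$.

Let $R$ be a route available to $k$ under $\tau$. If $R=eC$, then the walk $AC$ in $G-e$ is available to $k$ under $\sigma$. Hence $\ell_k(AB)\le\ell_k(AC)$, which gives $\ell_k(eB)\le\ell_k(eC)$.

If $R$ does not start with $e$, then $k=i$, and $R$ is a route of $G-e$ available to $i$ under $\sigma$. By (2),
$$\ell_i(eB)\le\ell_i(AB)\le\ell_i(R).$$

### Case 2 (contract $e$): $i$ owns $v$

Form the game $G/e$ as follows. For every $k$, add $\ell_k(e)$ to the $\ell_k$-length of each arc leaving $v$. Then remove $e$ and merge $v$ into $s$, keeping all other arcs. Condition (S) still holds.

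Call a route of $G$ *direct* if it starts with $e$ or avoids $v$. Omitting $e$ is a bijection from the direct routes of $G$ to the routes of $G/e$, and it preserves every player's length. In particular $G/e$ has a route, because $e$ is an opening.

By induction $G/e$ has a terminal NE $\sigma$. Let $f=\sigma(s)$. Let $\tau$ agree with $\sigma$ outside $\{s,v\}$, and put

$$\bigl(\tau(s),\tau(v)\bigr)=\begin{cases}(e,f)&\text{if $f$ leaves $v$ in $G$,}\\ (f,b)&\text{if $f$ leaves $s$ in $G$.}\end{cases}$$

The play $P$ of $\tau$ is the direct route corresponding to the play of $\sigma$. Let $R$ be a route available to $k$ under $\tau$.

- If $k\ne i$, then $R$ obeys $\tau$ at $s$ and at $v$. So either $R$ starts with $ef$, or it starts with $f$ and avoids $v$, since it cannot use $b$. Thus $R$ is direct, and its image in $G/e$ starts with $f=\sigma(s)$.
- If $k=i$ and $R$ is not direct, make it direct by replacing its segment from $s$ to $v$ by $e$. By (2), this does not increase $\ell_i(R)$. The first arc of the image is unconstrained, since $i$ owns the merged vertex.

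In both situations we obtain a route of $G/e$ that is available to $k$ under $\sigma$ and has $\ell_k$-length at most $\ell_k(R)$. Since $\sigma$ is an NE, $\ell_k(P)\le\ell_k(R)$.

In each case $\tau$ satisfies (1), so it is a terminal NE of $G$. ∎

## 3. Remarks

**An algorithm.** The induction makes a single recursive call, on a game with one arc fewer. The openings are found by one graph search: an arc $s\to w$ with $w\neq s$ is an opening exactly when a terminal is reachable from $w$ in $G-s$. So the proof computes a terminal NE with polynomially many operations.

**Terminal games.** Suppose that each player $k$ cares only about the terminal $t$ reached, at cost $L_k(t)$, and ranks infinite play below every terminal. Give each arc entering a terminal $t$ the length $L_k(t)-\min_{t'}L_k(t')$, and give all other arcs length $0$. Theorem 2 allows zero lengths, so on a symmetric digraph it gives a terminal NE whenever a terminal is reachable. This is the corollary in [1, Section 3], obtained without the perturbation used there. Theorems 2 and 3 of [1], on arbitrary preferences and uniform equilibria in terminal games, are separate results and are not treated here.

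**Zero lengths.** There is no conflict with the NE-free example with nonnegative lengths in [1, Section 6]. There, a play that ends in a cycle of length zero has finite cost, whereas here every infinite play costs $+\infty$. For positive lengths the two conventions agree.

## References

[1] E. Boros, P. G. Franciosa, V. Gurvich and M. Vyalyi, *Deterministic $n$-person shortest path and terminal games on symmetric digraphs have Nash equilibria in pure stationary strategies*, International Journal of Game Theory 53 (2024); arXiv:2202.11554. Section and theorem numbers refer to the arXiv version.

[2] E. Boros, K. Elbassioni, V. Gurvich and M. Vyalyi, *Two-person positive shortest path games have Nash equilibria in pure stationary strategies*, arXiv:2410.09257 (2024).

[3] E. Boros and V. Gurvich, *On Nash-solvability in pure stationary strategies of finite games with perfect information which may have cycles*, Mathematical Social Sciences 46 (2003), 207–241.

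[4] E. Boros, V. Gurvich and K. Makino, *On Nash equilibria in play-once and terminal deterministic graphical games*, arXiv:2503.17387 (2025).

[5] E. W. Dijkstra, *A note on two problems in connexion with graphs*, Numerische Mathematik 1 (1959), 269–271.

[6] V. Gurvich and V. Oudalov, *On Nash-solvability in pure stationary strategies of the deterministic $n$-person games with perfect information and mean or total effective cost*, Discrete Applied Mathematics 167 (2014), 131–143.
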